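\documentclass[12pt]{extarticle}
\usepackage{amsmath, amsthm, amssymb, hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\rk}{{\rm rk}}
\newcommand{\cl}{{\rm cl}}
\newcommand{\Hil}{{\rm Hil}}

\begin{document}
\title{Generalised Cycle Systems and Stanley's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Stanley's $h$-vector conjecture for every loopless matroid that admits a generalised cycle system. More precisely, the coparking functions produced by deletion and contraction form a pure multicomplex whose degree sequence is the $h$-vector. This answers a question arising from the work of Corry, Dochtermann, McClain, Perkinson and Yi, which Oh had settled for systems of fundamental circuits. The proof uses a short exact sequence of Artinian monomial algebras. We also show that the recursion recovers the $h$-vector only for generalised cycle systems, and that the coparking ideal of an ordinary cycle system has the same graded Betti numbers as the Stanley--Reisner ideal of the matroid.
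\end{abstract}

\section{Introduction}

Let $M$ be a matroid on a finite set $E$, with rank function $\rk$ and nullity function $\nu(X)=|X|-\rk(X)$. Let $h_M(t)=t^{\rk(E)}T_M(1/t,1)$, where $T_M$ is the Tutte polynomial. The coefficients of $h_M$ form the $h$-vector of the independence complex of $M$ \cite{Bjo92}. Stanley \cite{Sta77} conjectured that this vector is a \emph{pure $O$-sequence}: it counts, by degree, a finite set of monomials that is closed under division and whose maximal elements all have the same degree. Such a set is a \emph{pure multicomplex}. The conjecture is open in general. Known cases include cographic matroids \cite{Mer01}, cotransversal matroids \cite{Oh13} and matroids of rank at most four \cite{KleSam15}.

Corry, Dochtermann, McClain, Perkinson and Yi \cite{CDMPY} extended the cographic case to matroids with a \emph{cycle system}. They also proposed a weaker notion, that of a \emph{generalised cycle system}. Whether such a system always produces a pure multicomplex with degree sequence $h_M$ is recorded as an open problem by Oh \cite[Section 1]{Oh26}. He proves that it does when the system consists of the fundamental circuits of a basis. His argument uses the fact that each of these circuits has an element belonging to no other. In this article, we answer the question with no such assumption. We first fix the terminology.

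{\bf Systems of Cycles:} A \emph{cycle} of $M$ is a non-empty union of circuits. A \emph{system} on $M$ is a family $\CC=(C_i)_{i\in I}$ of cycles with $|I|=\nu(E)$. For $S\subseteq I$, let $A_S=\bigcup_{i\in S}C_i$, and let $U_S$ be the set of elements that lie in $C_i$ for exactly one $i\in S$. Following \cite{Oh26}, a non-empty set $S$ is \emph{live} if $U_S$ is dependent and \emph{dead} otherwise.

The system $\CC$ is a \emph{cycle system} if no set is dead. It is a \emph{generalised cycle system} if $U_S$ is a basis of $M|A_S$ for every dead set $S$. We call $\CC$ \emph{non-degenerate} if
\begin{equation}\label{nondeg_eq}
\nu(A_S)\geq |S| \quad\text{for every } S\subseteq I.
\end{equation}
Cycle systems are non-degenerate, and so are generalised cycle systems on loopless matroids (Lemma \ref{auto_lem}).

\subsection{The Coparking Short Exact Sequence}

Let $\KK$ be a field and $R=\KK[x_i:i\in I]$. For $S\subseteq I$ and $i\in S$, put
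\[
b_S(i)=|C_i\cap U_S|, \qquad m_S=\prod_{i\in S}x_i^{b_S(i)}.
\]
The \emph{coparking ideal} of $\CC$ is
\[
J_{\CC}=\langle m_S \mid S \text{ live}\rangle+\langle x_j\,m_S \mid S \text{ dead},\ j\in S\rangle .
\]
The monomials outside $J_\CC$ are called \emph{standard}, and their exponent vectors are the \emph{coparking functions} of $\CC$. For a cycle system, these are the coparking functions of \cite{CDMPY}. For a generalised cycle system of fundamental circuits, they are the relaxed coparking functions of \cite{Oh26}, with every fibre equal to $\{0\}$.

An element $e\in U_I$ is \emph{private}, and its \emph{owner} is the unique $i$ with $e\in C_i$. Such an element gives the system $\CC\setminus e=(C_j)_{j\neq i}$ on $M\setminus e$. If $e$ is not a loop, then it also gives the system $\CC/e=(C_j\setminus e)_{j\in I}$ on $M/e$. We write $R_i=R/\langle x_i\rangle$.

\begin{theorem}{\rm({\bf Coparking Short Exact Sequence})}\label{ses_theo}
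Let $\CC$ be a non-degenerate system, and let $e$ be a private element with owner $i$. If $e$ is not a loop, then
\[
0\rightarrow (R/J_{\CC/e})(-1)\xrightarrow{\ \cdot x_i\ } R/J_\CC\longrightarrow R_i/J_{\CC\setminus e}\rightarrow 0
\]
is a short exact sequence of graded $R$-modules. If $e$ is a loop, then the natural map $R/J_\CC\rightarrow R_i/J_{\CC\setminus e}$ is an isomorphism.
\end{theorem}

Our main result is the following.

\begin{theorem}{\rm({\bf Stanley's Conjecture for Generalised Cycle Systems})}\label{main_theo}
Let $\CC$ be a generalised cycle system on $M$. Suppose that $M$ is loopless or, more generally, that $\CC$ is non-degenerate. The standard monomials of $J_\CC$ form a pure multicomplex, and the Hilbert series of $R/J_\CC$ is $h_M(t)$. In particular, the $h$-vector of $M$ is a pure $O$-sequence.
\end{theorem}

\begin{remark}
\rm Loops do not affect the $h$-vector, but in their presence some hypothesis on $\CC$ is needed. If $M$ is any matroid with a loop $\ell$, then $\nu(E)$ copies of $\{\ell\}$ formally constitute a generalised cycle system. This system carries no information about the other circuits of $M$. \qed
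\end{remark}

\subsection{Motivation and Applications}

The vertex cuts of a connected loopless graph $G$, with one vertex omitted, form a cycle system on its cographic matroid. The corresponding coparking ideal is the $G$-parking function ideal of Postnikov and Shapiro \cite{PosSha04}. For the canonical modules of the quotients by these ideals, Manjunath \cite{Man19} constructed deletion-contraction short exact sequences and recovered Merino's theorem from the additivity of Hilbert series. We use additivity in the same way, with a different sequence.

{\bf Complete Deletion-Contraction Trees:} A \emph{deletion-contraction tree} of $(M,\CC)$ has this pair as its root. At a node with a private element, choose one such element $e$. The children of the node are its deletion by $e$ and, if $e$ is not a loop, its contraction by $e$. The leaves are the nodes with no private element. We call the tree \emph{complete} if the matroid at every leaf consists of loops and coloops.

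The question of which systems have a complete tree also goes back to the authors of \cite{CDMPY}, see \cite[Section 1]{Oh26}. The implication (1) $\Rightarrow$ (2) below is essentially the observation in \cite[Section 3.2]{Oh26}. We show that its converse holds as well.

\begin{theorem}\label{char_theo}
Let $\CC$ be a non-degenerate system on $M$. Then $\Hil_{R/J_\CC}(t)\leq h_M(t)$ coefficientwise, and the following are equivalent.
\begin{enumerate}
\item[\rm(1)] $\CC$ is a generalised cycle system.
\item[\rm(2)] Every deletion-contraction tree of $(M,\CC)$ is complete.
\item[\rm(3)] Some deletion-contraction tree of $(M,\CC)$ is complete.
\item[\rm(4)] $\Hil_{R/J_\CC}(t)=h_M(t)$.
\end{enumerate}
\end{theorem}

{\bf Betti Numbers of Coparking Ideals:} The graded Betti numbers of the $G$-parking function ideal are computed in \cite{DocSan14,ManSchWil15,MohSho16}. We determine them for every cycle system.

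\begin{theorem}\label{betti_theo}
If $\CC$ is a cycle system on $M$, then $R/J_\CC$ has the same graded Betti numbers as the Stanley--Reisner ring of the independence complex of $M$. Explicitly,
\[
\beta_{p,q}(R/J_\CC)=\sum_{\substack{X\subseteq E\\ |X|=q,\ \nu(X)=p}}T_{M|X}(0,1).
\]
\end{theorem}

{\bf Representability:} Every matroid with a cycle system is regular \cite{DHMOX}. In contrast, we note in Subsection \ref{frame_subsect} that all Dowling geometries have generalised cycle systems. Hence, the matroids in Theorem \ref{main_theo} need not be representable over any field.

\section{The Maps and Proof Sketch}

The two maps in Theorem \ref{ses_theo} are multiplication by $x_i$ and reduction modulo $x_i$. The theorem therefore amounts to computing $J_\CC+\langle x_i\rangle$ and $J_\CC:x_i$. The proof of Theorem \ref{main_theo} has two parts.

\begin{enumerate}
\item {\bf The Colon Ideal:} A set $S$ not containing $i$ may be dead for $\CC$ and live for $\CC/e$. In this case $m_S\in J_{\CC/e}$, and we must find a generator of $J_\CC$ that divides $x_im_S$. We enlarge $S\cup\{i\}$ to a set $T$ for which equality holds in (\ref{nondeg_eq}). A nullity count then shows that $U_T\subseteq U_S\cup\{e\}$, and $T$ supplies the generator.

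\item {\bf Purity:} We enlarge a given standard monomial using Dhar's burning algorithm \cite{Dha90}, as adapted to matroids in \cite{CDMPY,Oh26}. The algorithm may halt at a dead set. The same nullity count shows that the degree of the output does not depend on where it halts.
\end{enumerate}

\begin{example}
\rm Let $M$ be obtained from the uniform matroid $U_{2,4}$ on $\{a,b,c,d\}$ by adding an element $c'$ parallel to $c$. Take
\[
C_1=\{a,b,c\},\qquad C_2=\{a,b,d\},\qquad C_3=\{c,c'\},
\]
with variables $x,y,z$. The dead sets are $\{1,2\}$ and $\{1,2,3\}$, and the corresponding sets $U_S$ are the bases $\{c,d\}$ and $\{c',d\}$. Thus $\CC$ is a generalised cycle system. It does not consist of the fundamental circuits of a basis, since $C_1$ has no private element. We have
\[
J_\CC=\langle z^2,\ x^3,\ x^2y,\ xy^2,\ y^3,\ x^2z,\ xyz,\ y^2z\rangle .
\]
Take $e=c'$. The set $S=\{1,2\}$ becomes live after contraction, and $m_S=xy$. For $T=\{1,2,3\}$ we have $m_T=yz$, so that $z\,m_S=x\,m_T\in J_\CC$. The two smaller ideals are $J_{\CC\setminus e}=\langle x,y\rangle^3$ and $J_{\CC/e}=\langle z\rangle+\langle x,y\rangle^2$. The exact sequence gives the Hilbert series
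\[
(1+2t+3t^2)+t(1+2t)=1+3t+5t^2,
\]
which is $h_M(t)$. \qed
\end{example}

\section{Preliminaries}

We refer to \cite{Oxl11} for matroid theory. Nullity is monotone under inclusion. If $f\in X$, then $\nu(X\setminus f)=\nu(X)-1$ when $f$ lies in a circuit contained in $X$, and $\nu(X\setminus f)=\nu(X)$ otherwise. In particular, two nested sets of equal nullity contain the same circuits.

The Tutte recurrence gives
\begin{equation}\label{tutte_eq}
h_M=\begin{cases}
h_{M\setminus e}+t\,h_{M/e}, & \text{if $e$ is neither a loop nor a coloop},\\
h_{M\setminus e}, & \text{if $e$ is a loop}.
\end{cases}
\end{equation}
The polynomial $h_M$ has non-negative coefficients and constant term one, and $h_M(1)$ is the number of bases. Hence, $h_M=1$ if and only if $M$ consists of loops and coloops.

\subsection{Removing a Cycle}

We say that $i\in S$ is \emph{removable} from $S$ if $C_i\cap U_S\neq\emptyset$. Note that
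\begin{equation}\label{diff_eq}
C_i\cap U_S=A_S\setminus A_{S\setminus i}.
\end{equation}
An element $f$ of this set lies in a circuit contained in $C_i$. Therefore
\begin{equation}\label{drop_eq}
\nu(A_{S\setminus i})\leq \nu(A_S\setminus f)=\nu(A_S)-1.
\end{equation}

\begin{lemma}\label{auto_lem}
Every cycle system is non-degenerate. So is every generalised cycle system on a loopless matroid.
\end{lemma}
\begin{proof}
Let $S\neq\emptyset$. In both cases, $U_S$ is either dependent or a basis of a set of positive rank. Hence, $U_S\neq\emptyset$ and some index is removable from $S$. Now (\ref{nondeg_eq}) follows from (\ref{drop_eq}) by induction on $|S|$.
\end{proof}

\subsection{Tight Sets}

Call $S\subseteq I$ \emph{tight} if $\nu(A_S)=|S|$.

\begin{lemma}\label{tight_lem}
Let $\CC$ be a non-degenerate system.
\begin{enumerate}
\item[\rm(a)] The set $I$ is tight. If $S$ is tight and $i$ is removable from $S$, then $S\setminus i$ is tight.
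\item[\rm(b)] Every $P\subseteq I$ is contained in a tight set $T$ such that no element of $T\setminus P$ is removable from $T$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $|I|\leq\nu(A_I)\leq\nu(E)=|I|$. The second assertion of (a) follows by combining (\ref{drop_eq}) with (\ref{nondeg_eq}). For (b), start from $I$ and discard removable indices outside $P$, one at a time, until there are none. By (a), the resulting set is tight.
\end{proof}

\subsection{Deletion and Contraction of Systems}

The two operations are those of \cite{CDMPY}. That they preserve generalised cycle systems is noted in \cite[Section 3.2]{Oh26}. We include the short argument, since we also need non-degeneracy.

\begin{lemma}\label{minor_lem}
Let $e$ be a private element of a system $\CC$. Then $\CC\setminus e$ is a system, and so is $\CC/e$ if $e$ is not a loop. Each of the following properties of $\CC$ passes to them: being non-degenerate, being a generalised cycle system, and being a cycle system.
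\end{lemma}
\begin{proof}
Let $i$ be the owner of $e$. Since $e$ lies in a circuit, the nullity of $M\setminus e$ is $|I|-1$. For $S\subseteq I\setminus i$, the set $A_S$ avoids $e$, so deletion changes neither $M|A_S$ nor $U_S$. This proves the assertions about $\CC\setminus e$.

Suppose that $e$ is not a loop. Then $M/e$ has nullity $|I|$. For each circuit $Z$ of $M$, the set $Z\setminus e$ is a cycle of $M/e$. Thus $\CC/e$ is a system, in which $A_S$ and $U_S$ are replaced by $A_S\setminus e$ and $U_S\setminus e$.

For every $X\subseteq E$, we have $\nu_{M/e}(X\setminus e)\geq\nu_M(X)$. Hence, non-degeneracy is preserved and live sets remain live. Finally, if $U_S$ spans $A_S$ in $M$, then $U_S\setminus e$ spans $A_S\setminus e$ in $M/e$. It is therefore dependent or a basis of that set.
\end{proof}

\section{The Coparking Short Exact Sequence}

In this section, $\CC$ is non-degenerate and $e$ is a private element with owner $i$. We write $J=J_\CC$, and use the conventions $U_\emptyset=\emptyset$ and $m_\emptyset=1$.

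\subsection{Sets that Become Live}

\begin{proposition}\label{key_prop}
Let $S\subseteq I\setminus i$ be a possibly empty set with $e\in\cl(U_S)$. There is a set $T\supseteq S\cup\{i\}$ such that
\[
e\in U_T\subseteq U_S\cup\{e\}.
\]
Moreover, $x_im_S\in J$.
\end{proposition}
\begin{proof}
Choose $T$ by applying Lemma \ref{tight_lem}(b) to $P=S\cup\{i\}$. Since $e$ is private, $e\in U_T$.

We claim that $C_i\cap U_T=\{e\}$. The element $e$ lies in the closure of $A_{T\setminus i}$ but not in that set. By (\ref{nondeg_eq}),
\[
\nu(A_{T\setminus i}\cup\{e\})=\nu(A_{T\setminus i})+1\geq |T|.
\]
If $f\neq e$ were another element of $C_i\cap U_T$, then $A_{T\setminus i}\cup\{e\}$ would be contained in $A_T\setminus f$. By tightness and (\ref{drop_eq}), the latter set has nullity $|T|-1$. This contradiction proves the claim.

By the choice of $T$, every element of $U_T\setminus e$ therefore lies in a cycle $C_j$ with $j\in S$. It lies in no other cycle indexed by $T$, and hence belongs to $C_j\cap U_S$. This shows both that $U_T\subseteq U_S\cup\{e\}$ and that $m_T$ divides $x_im_S$.

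If $T$ is live, then $m_T\in J$ and we are done. If $T$ is dead, then $U_T$ is independent while $U_S\cup\{e\}$ is dependent. So there is an element $f\in U_S\setminus U_T$. Let $j\in S$ be the index with $f\in C_j$. Then $b_T(j)<b_S(j)$, and the generator $x_jm_T$ of $J$ divides $x_im_S$.
\end{proof}

\subsection{Exactness}

{\bf Proof of Theorem \ref{ses_theo}:} If $i\in S$, then $e\in C_i\cap U_S$ and $x_i$ divides $m_S$. The generators of $J$ attached to the sets $S\subseteq I\setminus i$ are exactly the generators of $J_{\CC\setminus e}$. Hence,
\[
R/(J+\langle x_i\rangle)=R_i/J_{\CC\setminus e}.
\]
If $e$ is a loop, then Proposition \ref{key_prop} with $S=\emptyset$ gives $x_i\in J$. This proves the last assertion.

Suppose that $e$ is not a loop. It remains to show that $J:x_i=J_{\CC/e}$. A generating set of $J:x_i$ is obtained by dividing each monomial generator of $J$ by $x_i$ whenever this is possible. We compare it with the generating set of $J_{\CC/e}$, one set $S$ at a time.

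{\bf Case I:} Suppose that $i\in S$. The monomial of $S$ in $\CC/e$ is $m_S/x_i$. Since $e\in U_S$, the set $U_S$ is independent in $M$ if and only if $U_S\setminus e$ is independent in $M/e$. So $S$ contributes the same generators to both ideals.

{\bf Case II:} Suppose that $i\notin S$. The monomial of $S$ in $\CC/e$ is $m_S$, and no generator attached to $S$ involves $x_i$. A live set remains live, so the two contributions differ only if $S$ is dead for $\CC$ and live for $\CC/e$. In that event, $S$ contributes $m_S$ to $J_{\CC/e}$ and multiples of $m_S$ to $J:x_i$. Furthermore, $U_S$ is independent in $M$ and dependent in $M/e$, so $e\in\cl(U_S)$. By Proposition \ref{key_prop}, $m_S\in J:x_i$.

Hence, each of the two ideals contains the generators of the other. \qed

\section{The Multicomplex of Coparking Functions}

\subsection{The Hilbert Series}

{\bf Proof of Theorem \ref{char_theo}:} Fix a deletion-contraction tree. It is finite, since each step removes an element of the ground set. By Lemma \ref{minor_lem}, the system at every node is non-degenerate.

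Consider a leaf $\lambda$, with matroid $M_\lambda$ and index set $I_\lambda$. Its coparking ideal is proper, because $m_S\neq1$ for every live set $S$. If $I_\lambda\neq\emptyset$, then $I_\lambda$ is dead and $m_{I_\lambda}=1$, so the ideal contains every variable. Thus the quotient ring at every leaf is $\KK$.

Let $c(\lambda)$ be the number of contractions on the path from the root to $\lambda$. A private element is never a coloop, so Theorem \ref{ses_theo} and (\ref{tutte_eq}) give
\[
\Hil_{R/J_\CC}(t)=\sum_\lambda t^{c(\lambda)},\qquad
h_M(t)=\sum_\lambda t^{c(\lambda)}h_{M_\lambda}(t).
\]
The coefficientwise inequality follows, and equality holds precisely when the tree is complete. Since the tree was arbitrary, (2), (3) and (4) are equivalent.

Assume (1). By Lemma \ref{minor_lem}, each leaf $\lambda$ carries a generalised cycle system. At that leaf $U_{I_\lambda}$ is empty, so $A_{I_\lambda}$ has rank zero. By Lemma \ref{tight_lem}(a), this set has the same nullity as $M_\lambda$, and hence contains all its circuits. Therefore $M_\lambda$ consists of loops and coloops, which proves (2).

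Finally, assume that (1) fails. Then there is a set $S$ such that $U_S$ is independent and does not span $A_S$. Suppose that the root is expanded at $e$, with owner $i$. If $i\notin S$, then $S$ has the same property for $\CC\setminus e$. If $i\in S$, then $e$ lies in the independent set $U_S$, so $e$ is not a loop and $S$ has the same property for $\CC/e$. Continuing in this way, we reach a leaf at which $A_S$ is a cycle of positive rank. The matroid at this leaf has an element that is neither a loop nor a coloop, so (3) fails. \qed

\begin{remark}
\rm By Theorem \ref{ses_theo}, the coparking functions $a$ with $a_i=0$ are those of $\CC\setminus e$. The others exist only when $e$ is not a loop, and arise from those of $\CC/e$ by adding one to the $i$-th coordinate. Hence, the coparking functions are exactly the vectors produced by the recursion of \cite{CDMPY} when each leaf contributes the zero vector. In particular, the output of this recursion is independent of the choices of private elements. \qed
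\end{remark}

\subsection{Purity}

\begin{proposition}\label{pure_prop}
Let $\CC$ be a non-degenerate generalised cycle system. Every standard monomial of $J_\CC$ divides a standard monomial of degree $|A_I|-|I|$.
\end{proposition}
\begin{proof}
Let $x^a$ be standard and put $S_0=I$. As long as $m_{S_{p-1}}$ does not divide $x^a$, choose $i_p\in S_{p-1}$ with $a_{i_p}<b_{S_{p-1}}(i_p)$ and set $S_p=S_{p-1}\setminus i_p$. The process halts at a possibly empty set $T=S_k$ such that $m_T$ divides $x^a$. Each $i_p$ is removable from $S_{p-1}$, so $T$ is tight by Lemma \ref{tight_lem}(a).

If $T\neq\emptyset$, then $x^a\notin J_\CC$ forces $T$ to be dead and $a_j=b_T(j)$ for every $j\in T$. By hypothesis, $U_T$ is then a basis of $M|A_T$. Whether or not $T$ is empty, we obtain
\begin{equation}\label{dead_eq}
\sum_{j\in T}a_j=|U_T|=\rk(A_T)=|A_T|-|T|.
\end{equation}

Define $a'$ by
\[
a'_j=a_j \ \text{ for } j\in T,\qquad a'_{i_p}=b_{S_{p-1}}(i_p)-1 \ \text{ for } 1\leq p\leq k.
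\]
Then $x^a$ divides $x^{a'}$. We check that $x^{a'}$ is standard. A generator attached to a set $S\subseteq T$ only involves variables on which $a$ and $a'$ agree, so it does not divide $x^{a'}$. If $S\not\subseteq T$, let $p$ be the least index with $i_p\in S$. Then $S\subseteq S_{p-1}$, and consequently
\[
b_S(i_p)\geq b_{S_{p-1}}(i_p)>a'_{i_p}.
\]
Thus $m_S$ does not divide $x^{a'}$.

By (\ref{diff_eq}), we have $b_{S_{p-1}}(i_p)=|A_{S_{p-1}}|-|A_{S_p}|$. Summing over $p$ and using (\ref{dead_eq}),
\[
\deg x^{a'}=(|A_I|-|A_T|-k)+(|A_T|-|T|)=|A_I|-|I|. \qedhere
\]
\end{proof}

{\bf Proof of Theorem \ref{main_theo}:} By Lemma \ref{auto_lem}, the system is non-degenerate under either hypothesis. The standard monomials are closed under division. Theorem \ref{char_theo} shows that they are counted by $h_M(t)$, and Proposition \ref{pure_prop} shows that the maximal ones all have the same degree. \qed

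\section{Applications}

\subsection{Betti Numbers of Coparking Ideals}

Throughout this subsection, $\CC$ is a cycle system. We obtain $J_\CC$ and the Stanley--Reisner ideal as two specialisations of one Cohen--Macaulay ideal. For graphs, this method is due to Mohammadi and Shokrieh \cite{MohSho16}.

\begin{lemma}\label{circuit_lem}
Every circuit $Z$ of $M$ equals $U_T$ for some non-empty $T\subseteq I$.
\end{lemma}
\begin{proof}
The set $I$ is tight, and $Z\subseteq A_I$ because $\nu(A_I)=\nu(E)$. Choose an inclusion-minimal tight set $T$ with $Z\subseteq A_T$. It is non-empty.

Suppose that there is an element $f\in U_T\setminus Z$, say $f\in C_j$ with $j\in T$. Then $T\setminus j$ is tight by Lemma \ref{tight_lem}(a). The nested sets $A_{T\setminus j}\subseteq A_T\setminus f$ both have nullity $|T|-1$, so they contain the same circuits. Hence, $Z\subseteq A_{T\setminus j}$, contrary to minimality. Thus $U_T\subseteq Z$, and equality holds because $U_T$ is dependent.
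\end{proof}

Let $Q=\KK[y_{f,j}: j\in I,\ f\in C_j]$, and let $\widetilde J_\CC$ be the ideal generated by the monomials
\[
\prod_{j\in S}\ \prod_{f\in C_j\cap U_S}y_{f,j},\qquad \emptyset\neq S\subseteq I.
\]

\begin{proposition}\label{cm_prop}
The ring $Q/\widetilde J_\CC$ is Cohen--Macaulay of codimension $|I|$.
\end{proposition}
\begin{proof}
We use induction on $|E|$. Adjoining variables does not affect the assertion, so we regard all the ideals below as ideals of $Q$. If $I=\emptyset$, then the ideal is zero. Otherwise $U_I$ is dependent, and there is a private element $e$, say with owner $i$. Put $y=y_{e,i}$. Then
\[
\widetilde J_\CC+\langle y\rangle=\widetilde J_{\CC\setminus e}+\langle y\rangle .
\]
The generators of $\widetilde J_{\CC\setminus e}$ do not involve $y$. By induction, the displayed ideal defines a Cohen--Macaulay ring of codimension $|I|$.

If $e$ is a loop, then Proposition \ref{key_prop} with $S=\emptyset$ gives a set $T$ with $U_T=\{e\}$. So $y\in\widetilde J_\CC$ and we are done. If $e$ is not a loop, then comparing generators gives $\widetilde J_\CC:y=\widetilde J_{\CC/e}$. Hence,
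\[
0\rightarrow (Q/\widetilde J_{\CC/e})(-1)\xrightarrow{\ \cdot y\ }Q/\widetilde J_\CC\rightarrow Q/(\widetilde J_{\CC\setminus e}+\langle y\rangle)\rightarrow0
\]
is exact. The outer terms are Cohen--Macaulay of codimension $|I|$. By the depth lemma \cite[Proposition 1.2.9]{BruHer98}, so is the middle term.
\end{proof}

{\bf Proof of Theorem \ref{betti_theo}:} Consider the surjections
\[
Q\rightarrow R,\quad y_{f,j}\mapsto x_j,\qquad\qquad Q\rightarrow\KK[z_f:f\in A_I],\quad y_{f,j}\mapsto z_f.
\]
The first takes $\widetilde J_\CC$ to $J_\CC$. This ideal has codimension $|I|$, since it contains $x_j^{|C_j|}$ for every $j$. Every $U_S$ with $S\neq\emptyset$ is dependent, so by Lemma \ref{circuit_lem} the second map takes $\widetilde J_\CC$ to the Stanley--Reisner ideal of $M|A_I$. This ideal has codimension $\nu(A_I)=|I|$.

The kernel of each map is generated by linearly independent linear forms. Since the codimension is preserved, these forms are part of a homogeneous system of parameters of $Q/\widetilde J_\CC$. By Proposition \ref{cm_prop}, they form a regular sequence on it. Hence, both specialisations preserve graded Betti numbers. The elements outside $A_I$ are coloops and only contribute free variables to the Stanley--Reisner ring of $M$. This proves the first assertion.

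The reduced homology of the independence complex of $M|X$ is concentrated in degree $\rk(X)-1$, where it has dimension $T_{M|X}(0,1)$ \cite{Bjo92}. The explicit expression now follows from Hochster's formula \cite[Theorem 5.5.1]{BruHer98}. \qed

\subsection{Dowling Geometries}\label{frame_subsect}

\begin{proposition}
Let $M$ be a loopless matroid with a basis $B$ such that every element is spanned by at most two elements of $B$. The fundamental circuits of $B$ form a generalised cycle system.
\end{proposition}
\begin{proof}
Index these circuits by $I=E\setminus B$. For a non-empty $S\subseteq I$, put $V=A_S\cap B$ and $V_1=U_S\cap B$. Then $\rk(A_S)=|V|$ and $U_S=S\cup V_1$. Each fundamental circuit contains at most two elements of $B$, so
\[
2|S|\geq |V_1|+2(|V|-|V_1|).
\]
It follows that $|U_S|=|S|+|V_1|\geq\rk(A_S)$. Hence, $U_S$ is dependent or a basis of $M|A_S$.
\end{proof}

The joints of a Dowling geometry form such a basis. A Dowling geometry of rank at least three over a non-cyclic finite group is not representable over any field \cite{Dow73}. So the regularity theorem of \cite{DHMOX} does not extend to generalised cycle systems. For these matroids, Stanley's conjecture follows from the proposition together with either Theorem \ref{main_theo} or Oh's theorem for fundamental circuits.

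\end{document}
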